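# Depletion in analog spacetimes beyond the hydrodynamical approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine the depletion of a three-dimensional Bose–Einstein condensate through second order in the gradients, keeping the full Bogoliubov dispersion relation. The flow may be time dependent and needs no symmetry. The depletion is the sum of the local density term, the renormalized vacuum polarization of the acoustic metric, and an explicit local term that the phonon theory misses. The renormalization scale is fixed by the healing length ξ. For a background varying on the scale L, I prove that the relative error is O((ξ/L)⁴ ln(L/ξ)). The bound holds uniformly across a dynamically formed sonic horizon, where the depletion is finite.

---

Long-wavelength sound in a fluid propagates as a massless scalar field in a curved spacetime [1]. Balbinot, Fagnocchi and Fabbri [2] used this analogy to estimate the density of non-condensed atoms in an inhomogeneous condensate. They added to the local density approximation (LDA) the renormalized variance of the phase, evaluated by a WKB formula for stationary spherical configurations. That estimate contains an arbitrary scale and diverges on a sonic horizon. It also assumes that only phonons feel the gradients. Fagnocchi [3] identified the size of the neglected high-momentum effects as the main open issue, in particular for black holes.

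The closest microscopic results are those of Braaten and Nieto [4] and of Andersen and Braaten [5]. They expanded time-independent states to second order in gradients and found logarithmic infrared divergences, so their expressions for the condensate depend on a cutoff. López Nacir and Mazzitelli [6] showed, in Bianchi I and weak-field geometries, that modified dispersion generates local terms involving the preferred frame. Cutoff-dependent contributions to the backreaction were discussed in [7], and quasi-one-dimensional black holes were treated in Bogoliubov theory in [8].

Here I match the microscopic and geometrical descriptions, with no free parameter and with a proved error bound. The method adapts the Riccati construction of Hadamard states of Junker and of Gérard and Wrochna [9]. The new ingredients are uniformity in the healing length, which permits the coincidence limit, and the evaluation of the finite terms.

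## Dynamics

Set the atomic mass to one. Let $\Psi=\sqrt n\,e^{i\theta/\hbar}$ solve the Gross–Pitaevskii equation, with $\vec v=\nabla\theta$ and $c^2=gn$. The coupling $g$ and the external potential may depend on space and time. Write the fluctuation as

$$\hat\varphi=e^{i\theta/\hbar}\Big(\frac a2+\frac{ib}{\hbar}\Big),\qquad a=\frac{\hat n_1}{\sqrt n},\quad b=\sqrt n\,\hat\theta_1,\quad [a(x),b(x')]=i\hbar\,\delta(x-x').$$

With $D=\partial_t+\vec v\cdot\nabla$ and $\mathcal D=D+\frac12\nabla\cdot\vec v$, the Bogoliubov–de Gennes equation is exactly

$$\mathcal Da=Kb,\qquad \mathcal Db=-Ma, \tag{1}$$

$$K=-\nabla^2+W,\qquad W=\frac{\nabla^2\sqrt n}{\sqrt n},\qquad M=c^2+\epsilon K,\qquad \epsilon=\tau^2,\qquad \tau=\frac\hbar2 .$$

The depletion is $\tilde n=\langle\hat\varphi^\dagger\hat\varphi\rangle$. Stretching the background by a factor $L$ in space and time amounts to replacing $\hbar$ by $\hbar/L$ in (1). I therefore keep $n,\vec v,c$ fixed and expand in $\hbar$, which measures $\xi/L$. There are two assumptions.

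**(i)** The functions $\ln n$, $\ln c$ and $\vec v$ are smooth and bounded, with all their derivatives, on $(-\infty,t_1]\times\mathbb R^3$.

**(ii)** For $t\le0$ the background is static in some Galilean frame, though not necessarily homogeneous. The fluctuations are then in equilibrium at a temperature $\kappa_BT=\hbar\vartheta$, with $\vartheta\ge0$ fixed.

The phonon theory is (1) with $\epsilon=0$ and the same $\vartheta$. In it $\Box\hat\theta_1=0$ for the acoustic metric

$$ds^2=\Omega^2\big[-c^2dt^2+(d\vec x-\vec v\,dt)^2\big],\qquad \Omega^2=n/c .$$

Equilibrium states on static spacetimes are Hadamard, and time evolution preserves this property [10]. Hence, for spacelike separated points at geodesic distance $d\to0$, with unit tangent $\hat r^\mu$,

$$\tfrac12\langle\{\hat\theta_1(x),\hat\theta_1(x')\}\rangle=\frac{\hbar}{4\pi^2}\Big[\frac1{d^2}+\frac{R_{\mu\nu}\hat r^\mu\hat r^\nu}{12}-\frac R{24}\ln\frac{d^2}{\lambda^2}\Big]+\langle\hat\theta_1^2\rangle_\lambda+o(1). \tag{2}$$

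This standard expansion [11] defines the smooth function $\langle\hat\theta_1^2\rangle_\lambda$, the vacuum polarization renormalized at the length $\lambda$. The sign convention is $R>0$ for de Sitter space.

Finally, put

$$\ell=\ln c,\quad \eta=D\ell,\quad \Theta=\nabla\cdot\vec v,\quad \Gamma=\eta+\frac\Theta3,\quad \sigma_{ij}=\partial_iv_j-\frac\Theta3\delta_{ij},\quad \sigma^2=\sigma_{ij}\sigma_{ij}.$$

**Theorem.** *Under (i) and (ii), uniformly for $x\in\mathbb R^3$ and $t\le t_1$,*

$$\boxed{\ \tilde n=\frac{c^3}{3\pi^2\hbar^3}+\frac n{\hbar^2}\langle\hat\theta_1^2\rangle_\lambda+\frac{\mathcal L}{288\pi^2\hbar}+O(\hbar|\ln\hbar|)\ } \tag{3}$$

*as $\hbar\to0$, where*

$$\lambda=\frac{e^{11/6-\gamma_E}}4\,\Omega\,\frac\hbar c, \tag{4}$$

$$\mathcal L=c\,\big(8\nabla^2\ell+14|\nabla\ell|^2\big)+\frac1c\big(6D\Gamma-12\eta\Gamma-6\Gamma^2-5\sigma^2\big), \tag{5}$$

*and $\gamma_E$ is Euler's constant. If the bounds in (i) hold for all times, the error for $t\ge0$ is at most $Ce^{Ct}\hbar|\ln\hbar|$.*

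The first term is the zero-temperature LDA. The next two are of order $\hbar^{-1}$, up to a logarithm. The temperature and the history of the flow, including Hawking radiation, enter at this order only through $\langle\hat\theta_1^2\rangle_\lambda$. Nothing requires $|\vec v|<c$.

To prove the theorem I construct the two-point function locally at short wavelengths, show that the rest is smooth and depends weakly on $\epsilon$, and then compare coincidence limits. By Galilean invariance I may take $\vec v=0$ for $t\le0$.

### Fluctuations at short wavelength

Let $\mathcal S^{p,q}$ be the class of Weyl symbols satisfying, for $0\le\epsilon\le1$,

$$|\partial_\epsilon^j\partial_{t,x}^\alpha\partial_k^{\alpha'} f|\le C_{j\alpha\alpha'}\,\langle k\rangle^{p+2j-|\alpha'|}(1+\epsilon k^2)^{q/2-j},\qquad \langle k\rangle=\sqrt{1+k^2}.$$

These weights are temperate uniformly in $\epsilon$, so the Weyl calculus applies with uniform constants [12]. Orders add under composition, and each order of the Moyal expansion lowers $p$ by one. Derivatives in $\epsilon$ are covered by Leibniz's rule. In particular $K\in\mathcal S^{2,0}$ and $M\in\mathcal S^{0,2}$.

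For an operator $Z$, write $\dot Z=[\mathcal D,Z]$. This operation preserves each class. Up to terms two orders lower, it acts on symbols as

$$\dot f=Df-(\partial_iv_j)\,k_j\,\partial_{k_i}f .$$

Call a family of operators *uniformly smoothing* if it is bounded from $H^{-s}$ to $H^s$ for every $s$, uniformly in $\epsilon$. Call it *smoothing* if its $\epsilon$-derivative has this property too.

**Lemma 1.** *There are real symmetric operators $X$ and $Y$ such that $Z=X+iY\in\mathcal S^{1,-1}$ satisfies*

$$\dot Z=K+ZMZ \tag{6}$$

*modulo smoothing operators. For $|k|\ge1$ their symbols have expansions $Y\sim Y_0+Y_2+\dots$ and $X\sim X_1+X_3+\dots$, with terms of index $j$ in $\mathcal S^{1-j,-1}$. Moreover $X=0$ for $t\le0$.*

*Proof.* Put $h=c^2+\epsilon k^2$ and $Y_0=|k|/\sqrt h$. For $Z=iY_0$, the residual $\dot Z-K-ZMZ$ lies in $\mathcal S^{1,0}$ at large $k$. Suppose that at some stage it lies in $\mathcal S^{2-j,0}$. Add to $Z$ its leading part divided by $2ihY_0$. Since $hY_0$ is elliptic in $\mathcal S^{1,1}$, the correction lies in $\mathcal S^{1-j,-1}$ and the new residual lies in $\mathcal S^{1-j,0}$. Cutting off small $k$ and summing asymptotically gives (6).

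The real and imaginary parts of (6) are

$$YMY=K+XMX-\dot X,\qquad XMY+YMX=\dot Y. \tag{7}$$

Expressions invariant under reversal of the factors contain only even Moyal orders. Hence the recursion produces real symbols, even in $k$, with even indices for $Y$ and odd indices for $X$. For a static background $\dot Y=0$, and all $X_j$ vanish. ∎

Let $Y^{-1}\in\mathcal S^{-1,1}$ denote a real symmetric inverse of $Y$ modulo smoothing operators. Define

$$\mathsf G_{\rm loc}=\frac12\binom Z1Y^{-1}\,(Z^*\ \ 1),\qquad \mathsf T=\begin{pmatrix}0&K\\-M&0\end{pmatrix}.$$

Modulo smoothing operators, the diagonal entries of $\mathsf G_{\rm loc}$ are

$$A=\tfrac12(Y+XY^{-1}X),\qquad B=\tfrac12Y^{-1},$$

and its imaginary part is the canonical commutator. Equation (6) says that the column $\mathsf V=\binom Z1$ satisfies $\dot{\mathsf V}=\mathsf T\mathsf V+\mathsf VMZ$. The second equation in (7) gives

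$$(Y^{-1})^{\displaystyle\cdot}+MZY^{-1}+Y^{-1}Z^*M=0,$$

again modulo smoothing operators. Therefore

$$\dot{\mathsf G}_{\rm loc}=\mathsf T\mathsf G_{\rm loc}+\mathsf G_{\rm loc}\mathsf T^*+\mathsf E,\qquad \mathsf E\ \text{smoothing}. \tag{8}$$

The exact equal-time matrix $\mathsf G=\hbar^{-1}\langle\binom ab(a\ \ b)\rangle$ satisfies (8) with $\mathsf E=0$.

### The long-wavelength remainder

Let $\mathcal X_s$ be the space of pairs $(a,b)$ with $b\in L^6$ and finite norm

$$\|a\|_{H^s}+\|\nabla(b/\sqrt n)\|_{H^s}.$$

Call a family of matrices *regular* if, for every $s$, it maps the dual of $\mathcal X_s$ to $\mathcal X_s$, with bounded and Lipschitz dependence on $\epsilon$. Smoothing families are regular. By Sobolev embedding, a regular family has a bounded smooth kernel that is Lipschitz in $\epsilon$.

**Lemma 2.** *The remainder $\mathsf R=\mathsf G-\mathsf G_{\rm loc}$ is regular at $t=0$.*

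*Proof.* Put

$$\Lambda=K^{1/2}MK^{1/2},\qquad \tilde\Lambda=M^{1/2}KM^{1/2}.$$

The polar decomposition $M^{1/2}K^{1/2}=\Xi\sqrt\Lambda$ has $\Xi$ unitary and $\tilde\Lambda=\Xi\Lambda\Xi^*$. Let $F(\omega)=\frac\omega2\coth\frac\omega{2\vartheta}$, with $F(\omega)=\omega/2$ when $\vartheta=0$. In equilibrium, the diagonal entries $A_*,B_*$ of $\mathsf G$ are given by

$$M^{1/2}A_*M^{1/2}=F(\sqrt{\tilde\Lambda}),\qquad K^{1/2}B_*K^{1/2}=F(\sqrt\Lambda),$$

and the symmetrized mixed correlation vanishes. The norm $\|K^{1/2}b\|_{H^s}$ is equivalent to $\|\nabla(b/\sqrt n)\|_{H^s}$. It is thus enough to show that

$$\delta_A=A_*-A,\qquad \delta_B=K^{1/2}(B_*-B)K^{1/2}$$

are smoothing.

*Sobolev bounds.* Call a family *tame* if each Sobolev norm of its output is bounded by some Sobolev norm of its input, uniformly in $\epsilon$. Commuting derivatives through $M$ shows that $(M+\omega^2)^{-1}=O(\langle\omega\rangle^{-2})$ on every $H^s$. Hence $M^{-1}$ and $M^{\pm1/2}$ are tame.

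Together with elliptic regularity for $K$, this shows that the three families of norms

$$\|f\|_{H^s},\qquad \|(1+\Lambda)^jf\|,\qquad \|(1+\tilde\Lambda)^jf\|$$

dominate one another after a shift of index. So $\Xi$, $\Xi^*$ and polynomially bounded functions of $\Lambda$ are tame. Rapidly decreasing functions of $\Lambda$ or $\tilde\Lambda$ are uniformly smoothing. This last statement covers the thermal part $F(\omega)-\omega/2$.

*Uniform smoothing.* Positive elliptic symbols are squares modulo smoothing terms, so I may take $A,B\ge0$. Since $X=0$, equation (7) gives

$$\Lambda':=(2K^{1/2}BK^{1/2})^2=\Lambda+\Sigma,$$

with $\Sigma$ smoothing. Then

$$\sqrt{\Lambda'}-\sqrt\Lambda=\frac2\pi\int_0^\infty I_\omega\,d\omega,$$

$$I_\omega=\frac{\omega^2}{\Lambda+\omega^2}-\frac{\omega^2}{\Lambda'+\omega^2}=\omega^2(\Lambda+\omega^2)^{-1}\,\Sigma\,(\Lambda'+\omega^2)^{-1}.$$

For all integers $i,j\ge0$, the norm of $\Lambda^iI_\omega\Lambda'^j$ is $O(\langle\omega\rangle^{-2})$. For $\omega\ge1$ this follows from the last expression. For $\omega\le1$ and $i=j=0$, use $\|I_\omega\|\le2$. In the remaining cases, pair one factor $\Lambda$ or $\Lambda'$ with its resolvent, and pair $\omega^2$ with the other resolvent.

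Thus $\delta_B$ is uniformly smoothing. The same argument with $\tilde\Lambda$ and $2M^{1/2}AM^{1/2}$ applies to $\delta_A$.

*Dependence on $\epsilon$.* Let $G_\omega=(\Lambda+\omega^2)^{-1}$. Let $\sum'$ mean $\vartheta\sum_{\omega\in2\pi\vartheta\mathbb Z}$, or $\int d\omega/2\pi$ when $\vartheta=0$. Then

$$F(\sqrt\Lambda)={\sum}'\Lambda G_\omega,\qquad A_*={\sum}'K^{1/2}G_\omega K^{1/2}.$$

Since $\partial_\epsilon\Lambda=K^2$, the second $\epsilon$-derivatives of the summands are

$$-2\omega^2G_\omega K^2G_\omega K^2G_\omega,\qquad 2K^{1/2}G_\omega K^2G_\omega K^2G_\omega K^{1/2}.$$

Substitute $K^{1/2}=M^{-1/2}\Xi\sqrt\Lambda$, or its adjoint, next to each resolvent. Both expressions become products of tame operators with factors $\omega\sqrt\Lambda\,G_\omega$ and $\Lambda G_\omega$, and the latter factor occurs at least once. These factors obey

$$|\omega|\sqrt\Lambda\,G_\omega\le\tfrac12,\qquad \Lambda G_\omega\le\frac{1+\Lambda}{1+\omega^2}.$$

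The sums converge, so $\partial_\epsilon^2\delta_A$ and $\partial_\epsilon^2\delta_B$ are tame.

Now restrict either operator $\delta$ to dyadic frequency blocks on both sides, and use the interpolation inequality

$$\|\partial_\epsilon\delta\|\le C\big(\|\delta\|+\|\delta\|^{1/2}\|\partial_\epsilon^2\delta\|^{1/2}\big),$$

with suprema over $\epsilon$. The blocks of $\delta$ decay faster than any power of the frequencies, while those of $\partial_\epsilon^2\delta$ grow at most polynomially. Hence $\partial_\epsilon\delta$ is uniformly smoothing. ∎

**Lemma 3.** *The remainder $\mathsf R(t)$ is regular for $t\le t_1$. If (i) holds for all times, each of its bounds grows at most exponentially.*

*Proof.* For a classical solution of (1), put $(f_1,f_2)=(a,b)/\sqrt n$ and $K_n=-n^{-1}\nabla\cdot n\nabla$. The equations become

$$Df_1=K_nf_2,\qquad Df_2=-(c^2+\epsilon K_n)f_1 .$$

Consider the energy in the frame of the fluid,

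$$E[f]=\int n\,\big(c^2f_1^2+\epsilon|\nabla f_1|^2+|\nabla f_2|^2\big)\,d^3x .$$

It is positive in supersonic regions as well. In $dE/dt$ the cross terms cancel, and the continuity equation leaves only terms proportional to $Dc^2$ and $\partial_iv_j$. Thus $|dE/dt|\le CE$.

The derivatives $\partial^\alpha f$ obey the same system with commutators as sources. The operators $[\partial^\alpha,\vec v\cdot\nabla]$ and $[\partial^\alpha,K_n]$ have order $|\alpha|$ and annihilate constants, while $[\partial^\alpha,c^2]$ has order $|\alpha|-1$. The energy of these sources is therefore bounded by a constant times $E_s=\sum_{|\alpha|\le s}E[\partial^\alpha f]$. It follows that $|dE_s/dt|\le C_sE_s$, uniformly in $\epsilon$.

So the propagator $U_\epsilon(t,t')$ maps $\mathcal X_{s+1}$ to $\mathcal X_s$ with norm at most $Ce^{C|t-t'|}$. The generator is affine in $\epsilon$. By Duhamel's formula, $U_\epsilon$ is Lipschitz in $\epsilon$ with a finite loss of derivatives. Finally, (8) gives

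$$\mathsf R(t)=U(t,0)\mathsf R(0)U(t,0)^*-\int_0^tU(t,t')\mathsf E(t')U(t,t')^*\,dt' .$$

Lemma 2 completes the proof. ∎

### Depletion in Bose–Einstein condensates

The real part of $\hbar\langle\hat\varphi^\dagger(x)\hat\varphi(x')\rangle$ is the kernel of $\epsilon\mathsf G_{11}+\mathsf G_{22}-\tau$. Let $\chi(|k|)$ be a smooth cutoff that vanishes near zero and equals one for $|k|\ge1$. By Lemma 1, the symbol of $\epsilon A+B$ has the form

$$\chi\,(P_0+P_2)+P_4,\qquad P_4\in\mathcal S^{-5,1}.$$

Define $\nu_0,\nu_2$ by $P_0=\tau+\hbar\nu_0$ and $P_2=\hbar\nu_2$. Write $\int_k=\int d^3k/(2\pi)^3$. Taking the diagonal of the kernel gives the exact identity

$$\hbar\tilde n=\hbar\int_k\nu_0+\hbar\int_{|k|>1}\nu_2+\Phi_\epsilon, \tag{9}$$

$$\Phi_\epsilon=\int_k(\chi-1)P_0+\int_{|k|<1}\chi P_2+\int_kP_4+(\epsilon\mathsf R_{11}+\mathsf R_{22})(x,x),$$

where every momentum integral has the same normalization.

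The first two integrals in $\Phi_\epsilon$ are Lipschitz in $\epsilon$, and so is the last term, by Lemma 3. Also

$$|\partial_\epsilon P_4|\le C\langle k\rangle^{-3}(1+\epsilon k^2)^{-1/2},$$

whose integral is $O(|\ln\epsilon|)$. Therefore

$$\Phi_\epsilon=\Phi_0+O(\epsilon|\ln\epsilon|). \tag{10}$$

It remains to compute the two integrals in (9) and to identify $\Phi_0$.

**The local integrals.** In this calculation $X$ and $Y$ stand for $\tau X$ and $\tau Y$. Put

$$\vec p=\tau\vec k,\quad e=p^2,\quad u=c^2,\quad h=u+e,\quad y=Y_0=\sqrt{e/h},\quad z=y^2,\quad w=1-z .$$

The symbol to be expanded is that of $\frac14(Y+XY^{-1}X+Y^{-1})-\frac12$. Its leading term is $\nu_0=(1-y)^2/4y$, Bogoliubov's momentum distribution. It gives the first term in (3).

The second Moyal term of a product is $-\frac{\tau^2}8\{f,f'\}_2$, where

$$\{f,f'\}_2=f_{x_ix_j}f'_{p_ip_j}-2f_{x_ip_j}f'_{p_ix_j}+f_{p_ip_j}f'_{x_ix_j}.$$

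For the triple product of $y$, $h$ and $y$, it is $-\frac{\tau^2}8\Pi$, with

$$\Pi=2y\{y,h\}_2+h\{y,y\}_2+4\,y''(\mathcal V_y,\mathcal V_h)-2\,h''(\mathcal V_y,\mathcal V_y).$$

Here $\mathcal V_f=(\nabla_pf,-\nabla_xf)$, and a double prime denotes the Hessian in phase space.

Let $\gamma=\eta+\hat k_i\hat k_j\partial_iv_j$, so that $\dot y=-w\gamma y$. Equations (7) yield

$$X_1=-\frac{\tau w^2\gamma}{2u},\qquad \dot X_1=-\frac{\tau w^2}{2u}\big(\dot\gamma+4z\gamma^2-2\eta\gamma\big),$$

$$2hy\,Y_2=hX_1^2-\tau\dot X_1+\tau^2wW+\frac{\tau^2}8\Pi ,$$

$$4\nu_2=-\frac wzY_2+\frac{X_1^2}y+\frac{\tau^2}{8y}\{y,y^{-1}\}_2 . \tag{11}$$

Only averages over $\hat k$, denoted by a bar, are needed. The dot acts on $\hat k$ as $-(1-\hat k\hat k^{T})(\nabla\vec v)\hat k$. The second and fourth moments on the sphere then give

$$\bar\gamma=\Gamma,\qquad \overline{\gamma^2}=\Gamma^2+\tfrac2{15}\sigma^2,\qquad \overline{\dot\gamma}=D\Gamma-\tfrac25\sigma^2,$$

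$$Q:=\overline{\tfrac12\dot\gamma-\eta\gamma+\tfrac14\gamma^2}=\tfrac12D\Gamma-\eta\Gamma+\tfrac14\Gamma^2-\tfrac16\sigma^2 .$$

For the spatial terms, use $\overline{p_ip_j}=e\delta_{ij}/3$. For a function of $u$ and $e$ this gives $\overline{f_{p_ip_j}}=\delta_{ij}\,\mathfrak df$, where $\mathfrak df=2f_e+\frac43ef_{ee}$. The required derivatives are

$$y_u=-\frac y{2h},\quad y_{uu}=\frac{3y}{4h^2},\quad y_e=\frac w{2hy},\quad y_{ue}=\frac{3z-1}{4h^2y},\quad \mathfrak dy=\frac{w(2-3z)}{3hy},$$

and, for $f=1/y$,

$$f_u=\frac f{2h},\quad f_{uu}=-\frac f{4h^2},\quad f_{ue}=-\frac{(1+z)f}{4h^2z},\quad \mathfrak df=\frac{wf}{3h}.$$

Each averaged term is a combination of $q_1=\nabla^2u/h$ and $q_2=|\nabla u|^2/h^2$:

| Term | Coefficient of $q_1$ | Coefficient of $q_2$ |
|---|---|---|
| $2y\{y,h\}_2$ | $\frac23w(2-3z)-2z$ | $3z$ |
| $h\{y,y\}_2$ | $-\frac13w(2-3z)$ | $\frac12w(2-3z)-\frac16(3z-1)^2$ |
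| $y''(\mathcal V_y,\mathcal V_h)$ | $-\frac13zw$ | $\frac16(3z-1)$ |
| $h''(\mathcal V_y,\mathcal V_y)$ | $\frac13w^2$ | $\frac12z$ |
| $\Pi$ | $-\frac13z(11-5z)$ | $\frac16(15z+1)$ |
| $hz\{y,y^{-1}\}_2$ | $\frac13w(1-2z)$ | $\frac13(3z-1)$ |

Substitution in (11) gives

$$\begin{aligned}\bar\nu_2={}&-\frac{\tau^2w^4}{8u^2y^3}\Big[Q+\frac54z\,\overline{\gamma^2}\Big]\\&+\frac{\tau^2w^3}{64uy^3}\Big[-8W+(2+7z-5z^2)\frac{\nabla^2u}{3u}+(15z^2-2z-5)\frac{|\nabla u|^2}{6u^2}\Big].\end{aligned} \tag{12}$$

The radial measure is $c^3zw^{-5/2}dy/(2\pi^2\tau^3)$. The lower limit $|k|=1$ corresponds to $y_1=(\tau/c)(1+O(\epsilon))$. Up to $O(\epsilon)$,

$$\int_{y_1}^1\frac{\sqrt w}y\,dy=\ln\frac{4c}\hbar-1,\qquad \int_{y_1}^1y\sqrt w\,dy=\frac13,\qquad \int_{y_1}^1y^3\sqrt w\,dy=\frac2{15}.$$

Hence

$$\begin{aligned}\hbar\int_{|k|>1}\nu_2={}&\beta\Big(\ln\frac{4c}\hbar-1\Big)\\&+\frac1{288\pi^2}\Big[c\big(5\nabla^2\ell+14|\nabla\ell|^2\big)+\frac{12Q-9\Gamma^2-\frac65\sigma^2}c\Big]+O(\epsilon),\end{aligned} \tag{13}$$

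where

$$48\pi^2\beta=c\big(-6W+\nabla^2\ell-\tfrac12|\nabla\ell|^2\big)-\frac{6Q}c . \tag{14}$$

**Matching to the acoustic geometry.** At $\epsilon=0$ one has $P_0=c/2|k|$ and, by (12), $\bar P_2=2\pi^2\beta/|k|^3$. Evaluate the phonon kernel $\mathsf G_{22}$ at the points $x\pm\vec r/2$ and average over the direction of $\vec r$. Since

$$\int_1^\infty\frac{\sin kr}{k^2r}\,dk=1-\gamma_E-\ln r+o(1),$$

the result is

$$\overline{\mathsf G}_{22}=\frac c{4\pi^2r^2}+\beta(1-\gamma_E-\ln r)+\Phi_0+o(1). \tag{15}$$

I now compute the same quantity from (2). Put $\psi=\ln\sqrt n$. The slices of constant $t$ have lapse $\Omega c$ and, in an orthonormal frame, extrinsic curvature

$$\mathcal K_{ij}=\frac{\sigma_{ij}-\frac12\Gamma\delta_{ij}}{\Omega c}.$$

The Gauss and Raychaudhuri equations give

$$nR=48\pi^2\beta, \tag{16}$$

$$n\,\overline{R_{\mu\nu}\hat r^\mu\hat r^\nu}=\frac c3\Big[-5\nabla^2\psi-4|\nabla\psi|^2+\nabla\psi\cdot\nabla\ell+\tfrac32\nabla^2\ell-\tfrac12|\nabla\ell|^2\Big]+\frac{\eta\Gamma-\frac12D\Gamma}c .$$

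Equation (16) also checks the microscopic calculation: the logarithms in (2) and (15) must agree.

A short spacelike curve of length $l$ and acceleration $\mathfrak a$ joins points with $d^2=l^2-\mathfrak a^2l^4/12+o(l^4)$. Apply this to the coordinate segment joining $x\pm\vec r/2$. With $\partial_\parallel$ and $\nabla_\perp$ the derivatives along and across it,

$$d^2=\Omega^2r^2\Big[1+\frac{r^2}{12}\Big(\frac{\partial_\parallel^2\Omega}\Omega-|\nabla_\perp\ln\Omega|^2+\Omega^2\mathcal K(\hat r,\hat r)^2\Big)+O(r^4)\Big].$$

The values $n_\pm$ at the endpoints satisfy $\sqrt{n_+n_-}=n(1+r^2\partial_\parallel^2\psi/4+O(r^4))$. Therefore

$$\overline{\sqrt{n_+n_-}/d^2}=\frac c{r^2}+\frac c{36}\big(3\nabla^2\psi-\nabla^2\ln\Omega+|\nabla\ln\Omega|^2\big)-\frac{\frac14\Gamma^2+\frac2{15}\sigma^2}{12c}+o(1).$$

Add the Ricci term of (2), and use $\ln\Omega=\psi-\ell/2$ and $W=\nabla^2\psi+|\nabla\psi|^2$. The finite terms sum to

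$$\frac{nR}{72}+\frac c{24}\nabla^2\ell-\frac{\sigma^2}{40c}.$$

Comparison of (2) with (15) now gives

$$\Phi_0=\frac n\hbar\langle\hat\theta_1^2\rangle_\lambda+\beta\Big(\ln\frac\lambda\Omega+\gamma_E-\frac56\Big)+\frac1{288\pi^2}\Big(3c\nabla^2\ell-\frac{9\sigma^2}{5c}\Big). \tag{17}$$

Insert (10), (13) and (17) in (9). The explicit multiple of $\beta$ is

$$\beta\Big[\ln\frac{4c\lambda}{\hbar\Omega}+\gamma_E-\frac{11}6\Big],$$

which vanishes for the choice (4). The other local terms add up to $\mathcal L/288\pi^2$. Dividing by $\hbar$ proves (3), and Lemma 3 gives the stated dependence of the error on time. ∎

**Comparison with the hydrodynamical estimate.** For constant $g$ one has $\eta=-\Theta/2$, and (5) becomes

$$\mathcal L=c\Big(4\frac{\nabla^2n}n-\frac{|\nabla n|^2}{2n^2}\Big)-\frac1c\Big(D\Theta+\frac76\Theta^2+5\sigma^2\Big). \tag{18}$$

Wherever the flow is stationary and radial, $\Theta=v'+2v/r$, $D\Theta=v\Theta'$ and $\sigma^2=\frac23(v'-v/r)^2$. For a static condensate, (14) and (16) give

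$$nR=c\Big(\frac78\frac{|\nabla n|^2}{n^2}-\frac52\frac{\nabla^2n}n\Big),$$

which reproduces the coefficient of the logarithm in [2,3].

The finite terms, however, cannot be recovered from the phonon theory by choosing a scale. By (2),

$$\langle\hat\theta_1^2\rangle_\lambda=\langle\hat\theta_1^2\rangle_{\lambda'}+\frac{\hbar R}{48\pi^2}\ln\frac{\lambda'}\lambda , \tag{19}$$

so a change of scale has no effect at a point where $R=0$. Take constant $g$ and a flow that near the origin is $v_i=H_i(t)x_i$, with spatially uniform density. Choose the rates so that at some instant $\Theta=0$ and $D\Theta=-2\sigma^2\ne0$. Then $R=0$, but (18) contributes $-\sigma^2/(96\pi^2\hbar c)$ to the depletion. The phonon theory misses this term for every choice of scale, even a position-dependent one.

### Depletion in sonic black holes

Every term in (3) is smooth where $|\vec v|=c$, and the error bound is uniform there. This establishes, in the dispersive theory and for a black hole formed dynamically, the regularity that was expected in [2,3].

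As an example, take the three-dimensional version of the configuration of [13]. The density and the velocity $v_0$, directed along $x$, are uniform. Initially $c$ is a constant larger than $v_0$. Over a finite time the coupling is lowered, with a compensating change of the potential, until $c=c(x)$ decreases through $v_0$ at $x=0$. Assumptions (i) and (ii) hold for all times when the switching and the profile have bounded derivatives.

After formation, $\sigma=W=0$ and $\Gamma=\eta=v_0c'/c$. On the horizon, with surface gravity $\kappa=|c'(0)|>0$,

$$nR=\frac{6\kappa^2}c-2c'',\qquad \mathcal L=14c''-\frac{18\kappa^2}c .$$

Use (19) with $\lambda'=\Omega c/\kappa$, which does not depend on $\hbar$. The depletion on the horizon is

$$\begin{aligned}\tilde n_H={}&\frac{c^3}{3\pi^2\hbar^3}+\frac{3\kappa^2-cc''}{24\pi^2\hbar c}\Big(\ln\frac{4c^2}{\hbar\kappa}+\gamma_E-\frac{11}6\Big)+\frac{7cc''-9\kappa^2}{144\pi^2\hbar c}\\&+\frac n{\hbar^2}\langle\hat\theta_1^2\rangle_{\lambda'}+O\big(e^{Ct}\hbar|\ln\hbar|\big).\end{aligned} \tag{20}$$

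At any fixed time after formation, the phonon term in (20) is a finite constant times $\hbar^{-1}$. If the horizon lies at an inflection point of $c$, the leading correction to the LDA is therefore

$$\frac{\kappa^2}{8\pi^2\hbar c}\,\ln\frac{c^2}{\hbar\kappa}.$$

It is positive, and it depends neither on the formation process nor on $\vartheta$.

The error in (20) stays much smaller than $\hbar^{-1}$ up to $t=C^{-1}\ln(1/\hbar)$, a time that diverges in the hydrodynamical limit. So whenever the phonon polarization relaxes to its Unruh-state value, (20) holds with that value, up to $o(\hbar^{-1})$, for times tending to infinity within this range.

## Conclusions

Equations (3)–(5) determine the effect of high momenta on the depletion. The phonon theory correctly supplies the nonlocal, state-dependent part at second order in gradients. The short wavelengths fix its renormalization length and add the local term $\mathcal L$, which is of the same order as the finite phonon correction. Once both are included, the relative error is $O((\xi/L)^4\ln(L/\xi))$, for flows without symmetry and across horizons.

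The result is a statement within Bogoliubov theory and does not include higher orders in the gas parameter. It requires a density bounded away from zero, so it does not cover trap edges or vortex cores. The vacuum polarization must still be computed in each geometry, though only for the ordinary wave equation. Two problems remain open here: an error bound that is uniform beyond logarithmic times, and the fourth-order matching needed for the stress tensor in the backreaction equations.
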